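\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\DI}{\mathbf{DI}}
\newcommand{\Sing}{\mathbf{Sing}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\FF}{\mathbb{F}_q}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\KK}{\widetilde{\mathcal{K}}}
\newcommand{\lead}{\operatorname{lead}}
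\newcommand{\diam}{\operatorname{diam}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Dirichlet improvable vectors in function fields]{The Exact Hausdorff Dimension of Dirichlet Improvable Vectors in Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Hausdorff dimension of the set of $\varepsilon$-Dirichlet improvable vectors in $\FF((x^{-1}))^d$ for every $q$, every $d\geq 2$ and every $\varepsilon>0$, in terms of the largest eigenvalue of an explicit finite matrix. This replaces the bounds of Aranov and Kim by an equality. For $d=2$ the formula reduces to a single equation. We also find the leading term as $\varepsilon\to0$. Its normalized coefficient is transcendental for $d=3$ and algebraic in all other dimensions.
\end{abstract}
\maketitle

\section{Introduction}
Given $\bth\in\mathbb{R}^d$ and $\varepsilon>0$, consider the inequalities
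\begin{equation}\label{eq:DI}
\|b\bth-\ba\|<\varepsilon T^{-1/d},\qquad 0<|b|<T
\end{equation}
in $(\ba,b)\in\mathbb{Z}^d\times\mathbb{Z}$, where $\|\cdot\|$ is the supremum norm. Dirichlet's Theorem concerns $\varepsilon=1$. The vectors $\bth$ for which \eqref{eq:DI} is solvable for all large $T$ are called \textit{$\varepsilon$-Dirichlet improvable} and form the set $\DI_d(\varepsilon)$. The intersection of these sets over $\varepsilon>0$ is the set $\Sing_d$ of \textit{singular} vectors.

For $\varepsilon<1$ the set $\DI_d(\varepsilon)$ is Lebesgue null \cite{DS}, so its size is measured by the Hausdorff dimension $\dim_H$. Cheung \cite{C11} for $d=2$, and Cheung and Chevallier \cite{CC16} for all $d\geq2$, showed that $\dim_H\Sing_d=\frac{d^2}{d+1}$ and estimated the excess $\dim_H\DI_d(\varepsilon)-\frac{d^2}{d+1}$. By \cite{CC16} and recent work of Yang and Zhu \cite{YZ}, this excess has order $\varepsilon$ for $d=2$ and order $\varepsilon^d$ for $d\geq3$ as $\varepsilon\to0$. Yang and Zhu ask whether there is an asymptotic formula, and the dependence on $\varepsilon$ in general is raised in \cite[Question 5.5]{DFSU}.

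We study these questions over function fields. Let $q$ be a prime power, $\cR=\FF[x]$ and $\KK=\FF((x^{-1}))$, with the absolute value $|f|=q^{\deg f}$. From now on $\DI_d(\varepsilon)$ and $\Sing_d$ denote the subsets of $\KK^d$ defined by \eqref{eq:DI} with $(\ba,b)\in\cR^d\times\cR$. Ganguly and Ghosh \cite{GG} showed that $\DI_d(\varepsilon)$ is Haar null for small $\varepsilon$, and Bang, Kim and Lim \cite{BKL} bounded $\dim_H\Sing_d$ from above. Our starting point is the following result.

\begin{theorem}[Aranov and Kim \cite{AK}]\label{thm:AK}
Let $d\geq2$. Then $\dim_H\Sing_d=\frac{d^2}{d+1}$, and there are $c,c'>0$, depending on $q$ and $d$, such that for all small $\varepsilon>0$,
\[
c\,\varepsilon^d\leq\dim_H\DI_d(\varepsilon)-\frac{d^2}{d+1}\leq c'\varepsilon^{d/2}.
\]
\end{theorem}

The bounds in \cite{AK} are explicit, and the upper one is nontrivial for $\varepsilon<q^{-2}(q+1)^{-1}$. Finding the dimension for arbitrary $\varepsilon$ is left there as an open problem. We solve this problem.

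Put $t=1/q$ and $(t)_n=\prod_{i=1}^n(1-t^i)$. Let $Q$ be the lower triangular matrix indexed by $\mathbb{Z}_{\geq0}$ with $Q(r,s)=t^s(t)_r/(t)_s$ for $s\leq r$. Set
\[
R_{a,b}=\prod_{c=b+1}^{a}\frac{Q-t^cI}{1-t^c}\quad\text{for }0\leq b\leq a,\qquad R_{a,b}=0\quad\text{for }b>a.
\]
For $N\geq1$, let $S_N$ be the set of $\mathbf{r}\in\mathbb{Z}^N$ with $d\geq r_1\geq\dots\geq r_N\geq0$ and $r_1+\dots+r_N\geq N$. With the convention $r_0=d$, define
\begin{equation}\label{eq:M}
M_N(\mathbf{r},\mathbf{s})=Q(d,s_1)\prod_{j=1}^{N-1}R_{r_{j-1},s_j}(r_j,s_{j+1})\qquad(\mathbf{r},\mathbf{s}\in S_N).
\end{equation}
This is a nonnegative rational matrix of order at most $\binom{N+d}{d}$. Let $\rho_N$ be its spectral radius. We write $\dim_P$ for the packing dimension.

\begin{theorem}\label{thm:main}
Let $d\geq2$, $0<\varepsilon\leq1$ and $N=\lfloor d\log_q(1/\varepsilon)\rfloor+1$. Then
\begin{enumerate}
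\item $\displaystyle\dim_H\DI_d(\varepsilon)=\dim_P\DI_d(\varepsilon)=\delta_N$, where $\displaystyle\delta_N=d+\frac{\log_q\rho_N}{d+1}$;
\item the $\delta_N$-dimensional Hausdorff measure of $\DI_d(\varepsilon)$ is zero;
\item $\delta_{N+1}<\delta_N$, and $q^{(d+1)\delta_N}$ is an algebraic integer.
\end{enumerate}
\end{theorem}

For $\varepsilon>1$ we have $\DI_d(\varepsilon)=\KK^d$ (Corollary \ref{cor:char}), so all values of $\varepsilon$ are covered. In the plane the matrix can be eliminated.

\begin{theorem}\label{thm:plane}
If $d=2$, then $\delta_N=\frac43-\frac13\log_qw$, where $w$ is the unique solution in $(0,1)$ of
\begin{equation}\label{eq:plane}
(1-w)^2=q(q-1)\left(1-\frac{w}{q^2}\right)\left(\frac wq\right)^N.
\end{equation}
\end{theorem}

To describe the behaviour for small $\varepsilon$, let $F\in\mathbb{Z}[[v]]$ be the unique power series satisfying
\begin{equation}\label{eq:F}
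(1-qv)^2F(v)=v(1-v)+(q-1)(q-v)F(v^2).
\end{equation}
We will see that it converges at $v=t^2$. Put
\[
A_d=\frac{(q^d-1)(1-t^{d-1})^2}{(1-t)(1-t^{d-2})}\quad(d\geq3),\qquad
B=2(q^3-1)(q+1)(1-t^2)\bigl(1+(q^3-q)F(t^2)\bigr).
\]

\begin{theorem}\label{thm:asym}
As $N\to\infty$,
\[
\delta_N-\frac{d^2}{d+1}\sim\frac{C_d}{(d+1)\log q}\times\begin{cases}q^{-N/2}&\text{if }d=2,\\ q^{-N}&\text{if }d\geq3,\end{cases}
\]
where
\[
C_2=(q-1)\sqrt{1+t},\qquad C_3=\tfrac12\Bigl(A_3+\sqrt{A_3^2+4B}\Bigr),\qquad C_d=A_d\quad(d\geq4).
\]
The number $C_3$ is transcendental for every $q$.
\end{theorem}

\begin{remark}
We add some comments on these statements.
\begin{enumerate}
\item For $q^{-1/d}<\varepsilon\leq1$ we have $N=1$, and every row of $M_1$ has sum $1-(t)_d$. Hence
\[
\dim_H\DI_d(\varepsilon)=d+\frac1{d+1}\log_q\Bigl(1-\prod_{i=1}^d(1-q^{-i})\Bigr).
\]
For $q=d=2$ the first two values are $\delta_1=\frac13\log_240$ and $\delta_2=\frac13\log_2(12+4\sqrt{13})$.
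\item Since $\varepsilon^d/q\leq q^{-N}<\varepsilon^d$, the correct order in Theorem \ref{thm:AK} is that of the upper bound when $d=2$ and that of the lower bound when $d\geq3$. This agrees with the real case \cite{YZ}.
\item The \textit{Dirichlet constant} $\inf\{\varepsilon:\bth\in\DI_d(\varepsilon)\}$ is either $0$ or of the form $q^{-N/d}$ with $N\geq0$. As $\delta_N$ is strictly decreasing, for each $N\geq1$ the vectors with Dirichlet constant exactly $q^{-N/d}$ form a set of dimension $\delta_N$.
\item Equation \eqref{eq:plane} has no analogue for $d=3$, in the following sense. Put $w_N=t^d/\rho_N$. For $d=2$, the points $(1-w_N,(w_N/q)^N)$ lie on a fixed algebraic curve over $\mathbb{Q}$. For $d=3$, they tend to the origin and the ratio of their coordinates tends to $C_3$. If a nonzero rational polynomial vanished at infinitely many of them, its lowest homogeneous part would vanish at $(C_3,1)$, which is impossible.
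\end{enumerate}
\end{remark}

We now explain the method. The papers \cite{AK,CC16,YZ} use one structure for the upper bound and another for the lower bound. We use a single exact coding. As the digits of $\bth$ are read, the degrees of a reduced basis move like $d+1$ particles on $\mathbb{Z}$, and under Haar measure this motion is a Markov chain. This much is known. The basis update is of the kind used in Pad\'e approximation \cite{BL}, the possible motions appear in the parametric geometry of numbers of Roy and Waldschmidt \cite{RW}, and the chain is a version of the Battery--Discharge Model of Vielhaber and Canales \cite{VC}, who also studied its stationary law.

We observe the particles only when one of them reaches a new record height. Kwon \cite{Kw} used the same stopping times, and his renewal laws correspond to the factor $Q(d,s_1)$ in \eqref{eq:M}. At these times the configuration is a partition, and Dirichlet improvability means that the partition eventually has size at least $N$. The main new point is that \emph{the first $N$ columns of the partition form a Markov chain by themselves}, with transition probabilities given by the product \eqref{eq:M}. This reduces the problem, without any loss, to finitely many states.

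\medskip
In \S\ref{sec:pre} we collect facts about the matrices $R_{a,b}$ and quote a theorem of Mahler. The coding is set up in \S\ref{sec:coding}, and its transition probabilities are computed in \S\ref{sec:trans}. Theorem \ref{thm:main} is proved in \S\ref{sec:dim}, and Theorems \ref{thm:plane} and \ref{thm:asym} in \S\ref{sec:calc}.

\section{Preliminaries}\label{sec:pre}
Implied constants depend only on $q$, $d$ and any subscripts shown. We write $y_+=\max\{y,0\}$. In \S\S\ref{sec:pre}--\ref{sec:trans} we allow any $d\geq1$.

\subsection{The matrices $R_{a,b}$}
The Gaussian binomial coefficient $\gb nm$ equals $(t)_n/((t)_m(t)_{n-m})$ for $0\leq m\leq n$ and $0$ otherwise. For $n\geq1$ it satisfies
\begin{equation}\label{eq:pascal}
\gb nm=\gb{n-1}{m-1}+t^m\gb{n-1}{m}=\gb{n-1}{m}+t^{n-m}\gb{n-1}{m-1}.
\end{equation}
By the definition of $Q$, we have $Q(0,0)=1$ and
\begin{equation}\label{eq:Qrec}
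Q(r,s)=t^rI(r,s)+(1-t^r)Q(r-1,s)\qquad(r\geq1).
\end{equation}
In particular $Q$ is stochastic.

\begin{lemma}\label{lem:R}
If $r,b\leq a$, then $R_{a,b}(r,\cdot)$ is a probability vector supported on $\{0,\dots,\min\{r,b\}\}$. Moreover,
\begin{equation}\label{eq:R}
R_{a,b}(a,s)=t^{s(a-b)}\frac{(t)_b}{(t)_s}\gb{a-1-s}{a-1-b}\qquad(0\leq s\leq b<a).
\end{equation}
Hence $R_{a,b}(a,b)=t^{b(a-b)}$ for all $b\leq a$.
\end{lemma}
\begin{proof}
For $r\leq c$, row $r$ of $(Q-t^cI)/(1-t^c)$ is a probability vector supported on $\{0,\dots,\min\{r,c-1\}\}$. Applying this with $c=a,a-1,\dots,b+1$ gives the first claim.

For $b=a-1$, formula \eqref{eq:R} follows from \eqref{eq:Qrec}. Assume it for some $b\geq1$ and put $m=a-b$. By the first rule in \eqref{eq:pascal}, the sum $\sum_{r=s}^bt^{rm}\gb{a-1-r}{m-1}$ telescopes to $t^{sm}\gb{a-s}{m}$. By the second rule,
\[
\bigl(R_{a,b}(Q-t^bI)\bigr)(a,s)=t^{s(m+1)}\frac{(t)_b}{(t)_s}\left(\gb{a-s}{m}-t^{b-s}\gb{a-1-s}{m-1}\right)=t^{s(m+1)}\frac{(t)_b}{(t)_s}\gb{a-1-s}{m}.
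\]
Dividing by $1-t^b$ gives \eqref{eq:R} for $b-1$.
\end{proof}

\subsection{A measure on partitions}
Let $\cP_d$ be the set of integer vectors $\lambda=(\lambda_1,\dots,\lambda_d)$ with $\lambda_1\geq\dots\geq\lambda_d\geq0$. Write $|\lambda|=\sum_i\lambda_i$ and $\lambda+m=(\lambda_1+m,\dots,\lambda_d+m)$. The \textit{columns} of $\lambda$ are $\lambda'_j=\#\{i:\lambda_i\geq j\}$ for $j\geq1$, and we put $\lambda_0'=d$. Thus $|\lambda|=\sum_{j\geq1}\lambda_j'$. We identify $\{\lambda\in\cP_d:\lambda_d=0\}$ with $\cP_{d-1}$. Define
\[
\Pi_d(b,s)=R_{d+1,b}(d+1,s)=(QR_{d,b})(d,s)\quad(0\leq b,s\leq d),\qquad \pi_d(\mu)=\prod_{j\geq0}\Pi_d(\mu_j',\mu_{j+1}').
\]
The two expressions for $\Pi_d$ agree by \eqref{eq:Qrec}. By Lemma \ref{lem:R}, the Markov chain with kernel $\Pi_d$ is nonincreasing and is almost surely absorbed at $0$. So $\pi_d$ is a probability measure on $\cP_d$, and it has full support by \eqref{eq:R}.

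\begin{lemma}\label{lem:tail}
As $N\to\infty$, we have $\pi_d\{\mu:|\mu|\geq N\}\sim\frac{1-t^d}{1-t}\,t^N$.
\end{lemma}
\begin{proof}
Let $G_b(y)$ be the expectation of $y^{s_1+s_2+\cdots}$ for the chain $(s_j)$ with kernel $\Pi_d$ and $s_0=b$. These power series are determined by $G_0=1$ and $G_b=\sum_{s\leq b}\Pi_d(b,s)y^sG_s$. The solution is
\[
G_b(y)=\prod_{i=d+1-b}^d\frac{1-t^i}{1-t^iy}.
\]
Indeed, after substituting this and \eqref{eq:R}, and putting $u=t^{d+1-b}y$, the recursion becomes
\[
\sum_{s=0}^b\gb bs u^s\prod_{i=0}^{b-s-1}(1-t^iu)=1,
\]
which follows by induction on $b$ from the second rule in \eqref{eq:pascal}. The dominant pole of $G_d$ is the simple pole $y=q$. It gives $\pi_d\{|\mu|=n\}\sim(1-t^d)t^n$.
\end{proof}

\subsection{Mahler's theorem}
The following result is needed only for the transcendence of $C_3$.

\begin{theorem}[{\cite{Mah}; see \cite[Theorem 1.2]{Ni}}]\label{thm:mahler}
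Let $f\in\mathbb{Q}[[v]]$ be transcendental over $\mathbb{Q}(v)$, with radius of convergence $r>0$. Suppose that $p_0(v)+p_1(v)f(v)+p_2(v)f(v^2)=0$ with $p_i\in\mathbb{Q}[v]$. If $\alpha$ is algebraic, $0<|\alpha|<\min\{1,r\}$ and $(p_1p_2)(\alpha^{2^j})\neq0$ for all $j\geq0$, then $f(\alpha)$ is transcendental.
\end{theorem}

\section{Best approximations, reduced bases, and partitions}\label{sec:coding}
The set $\DI_d(\varepsilon)$ is invariant under translation by $\cR^d$. We may therefore work in $\mathbb{T}=\{\bth\in\KK^d:\|\bth\|<1\}$, with its Haar probability measure $\mathfrak m$. Write $\bth=\sum_{n\geq1}\bom_nx^{-n}$. Under $\mathfrak m$, the digits $\bom_n\in\FF^d$ are independent and uniform.

\subsection{Best approximations}
For $k\geq0$, put
\[
\ell_k(\bth)=\min\{\deg b:(\ba,b)\in\cR^d\times\cR,\ b\neq0,\ \|b\bth-\ba\|<q^{-k}\}.
\]
\begin{lemma}\label{lem:DI}
Let $\varepsilon>0$ and $N=\lfloor d\log_q(1/\varepsilon)\rfloor+1$. Then $\bth\in\DI_d(\varepsilon)$ if and only if $\ell_k(\bth)\leq dk-N$ for all large $k$.
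\end{lemma}
\begin{proof}
Among $T\in(q^{n-1},q^n]$, the system \eqref{eq:DI} is most restrictive at $T=q^n$. For an integer $j$, we have $q^{-j}<\varepsilon q^{-n/d}$ if and only if $dj\geq n+N$. So if $dk<n+N\leq d(k+1)$, then \eqref{eq:DI} is solvable at $T=q^n$ exactly when $\ell_k(\bth)<n$. For a given $k$, the least such $n$ is $dk-N+1$.
\end{proof}

\subsection{Reduced bases}
\begin{definition}\label{def:system}
The \textit{particle system in dimension $d$} consists of $d+1$ particles at integer heights, one of which is \textit{active}. In one \textit{step}, each inactive particle is \textit{marked} with probability $1-t$, independently of the others and of the past. Among the active particle and the marked ones, a lowest one is chosen. It rises by $1$ and becomes the active particle. The marks are then erased. At time $1$ the active particle has height $1$ and the others have height $0$.
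\end{definition}

The rule for breaking ties does not affect the unlabelled configuration. At time $n$ the heights add up to $n$.

For $n\geq1$ and a nonzero $\bu=(\ba,b)\in\cR^{d+1}$, consider the vector $(x^n(b\bth-\ba),b)\in\KK^{d+1}$. If its norm is $q^e$, we put $\deg_n\bu=e$ and let $\lead_n\bu\in\FF^{d+1}$ be its coefficient of $x^e$. A basis $\bu_0,\dots,\bu_d$ of $\cR^{d+1}$ is \textit{$n$-reduced} if the vectors $\lead_n\bu_i$ are linearly independent. Leading terms then cannot cancel, so
\begin{equation}\label{eq:min}
\min_{\bu\neq0}\deg_n\bu=\min_i\deg_n\bu_i.
\end{equation}

\begin{proposition}\label{prop:coding}
For every $\bth\in\mathbb{T}$ and $n\geq1$, one can choose an $n$-reduced basis $(\bu_i)$ and an active index $p$ so that the heights $n-\deg_n\bu_i$ follow a trajectory of the particle system. The configuration at time $n$ depends only on $\bom_1,\dots,\bom_{n-1}$. Under $\mathfrak m$, the trajectory has the law given in Definition \ref{def:system}.
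\end{proposition}
\begin{proof}
Write $\bu_i=(\ba_i,b_i)$ and $e_i=\deg_n\bu_i$. We construct the bases inductively, so that the $\bu_i$, the $e_i$ and $p$ depend only on $\bom_1,\dots,\bom_{n-1}$, the polynomial $b_p$ is monic of degree $e_p$, and $\deg b_i<e_i$ for $i\neq p$. For $n=1$, take the standard basis with $\bu_p=(\mathbf 0,1)$.

At time $n$ these properties give
\[
\lead_n\bu_p=(\bom_n+\by_p,1),\qquad\lead_n\bu_i=(\by_i,0)\quad(i\neq p),
\]
where all the $\by_i$ depend only on $\bom_1,\dots,\bom_{n-1}$, and $(\by_i)_{i\neq p}$ is a basis of $\FF^d$. There are unique $\alpha_i\in\FF$ with $\sum_i\alpha_i\lead_n\bu_i=(\mathbf 0,1)$. Here $\alpha_p=1$, and $\bom_n\mapsto(\alpha_i)_{i\neq p}$ is a bijection of $\FF^d$. Mark $i\neq p$ if $\alpha_i\neq0$. These marks have the required law.

Among the indices with $\alpha_i\neq0$, let $p'$ be the first one with maximal $e_i$. Replace $\bu_{p'}$ by
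\[
\bu=\sum_{\alpha_i\neq0}\alpha_ix^{e_{p'}-e_i}\bu_i.
\]
The result is an $n$-reduced basis, with $\deg_n\bu=e_{p'}$ and $\lead_n\bu=(\mathbf 0,1)$. Hence the projections $\by_i'$ of $\lead_n\bu_i$ to the first $d$ coordinates, for $i\neq p'$, form a basis of $\FF^d$.

Passing from $n$ to $n+1$ multiplies the first $d$ coordinates by $x$. So for $i\neq p'$ we get $\deg_{n+1}\bu_i=e_i+1$ and $\lead_{n+1}\bu_i=(\by_i',0)$. Also $\deg_{n+1}\bu=e_{p'}$, and the last coordinate of $\lead_{n+1}\bu$ is $1$. Thus the new basis is $(n+1)$-reduced and has the inductive properties with active index $p'$. The height of $p'$ has risen by $1$, and the other heights are unchanged.
\end{proof}

\subsection{The sequence of partitions}
For $k\geq0$, let $n_k$ be the first time at which a particle has height $k+1$. At that time this particle is active, and the others have heights $k-\lambda^{(k)}_1,\dots,k-\lambda_d^{(k)}$ for a unique $\lambda^{(k)}\in\cP_d$. Adding up the heights gives
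\begin{equation}\label{eq:nk}
n_k=(d+1)k+1-|\lambda^{(k)}|.
\end{equation}
We call the steps between the times $n_k$ and $n_{k+1}$ a \textit{round}. By the strong Markov property, $(\lambda^{(k)})_{k\geq0}$ is a homogeneous Markov chain on $\cP_d$. We denote its kernel by $P_d$, or simply by $P$.

\begin{corollary}\label{cor:char}
With $N$ as in Lemma \ref{lem:DI}, a vector $\bth\in\mathbb{T}$ lies in $\DI_d(\varepsilon)$ if and only if $|\lambda^{(k)}|\geq N$ for all large $k$. In particular, $\DI_d(\varepsilon)=\KK^d$ for $\varepsilon>1$.
\end{corollary}
\begin{proof}
Let $e\geq0$ and $n=e+k+1$. Then $\ell_k(\bth)\leq e$ if and only if $\deg_n\bu\leq e$ for some $\bu\neq0$. By \eqref{eq:min}, this means that some particle has height at least $k+1$ at time $n$, that is, $n_k\leq n$. Since $n_k\geq k+1$, we obtain $\ell_k(\bth)=n_k-k-1=dk-|\lambda^{(k)}|$. Now apply Lemma \ref{lem:DI}.
\end{proof}

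\section{Transition probabilities}\label{sec:trans}
Consider $k\geq1$ consecutive rounds leading from $\lambda$ to $\mu$. We measure the \textit{depth} of a particle downwards, normalized so that the last round ends when a particle first reaches depth $-1$. At the start, the active particle has depth $k-1$ and the others have depths $\lambda_i+k$. At the end, the inactive particles have depths $\mu_i$.

For $j\geq0$, let $Z_j$ be the current number of particles of depth at least $j$. It decreases from the initial value
\begin{equation}\label{eq:aj}
a_j=\begin{cases}d+1&\text{if }j<k,\\ \lambda'_{j-k}&\text{if }j\geq k\end{cases}
\end{equation}
to the final value $\mu_j'$.

\begin{proposition}\label{prop:product}
Let $d=s_0\geq s_1\geq\dots\geq s_n\geq0$. Then
\[
P^k\bigl(\lambda,\{\mu:\mu_j'=s_j\text{ for }1\leq j\leq n\}\bigr)=\prod_{j=0}^{n-1}W_j,\qquad
W_j=\begin{cases}\Pi_d(s_j,s_{j+1})&\text{if }j<k,\\ R_{a_j,s_j}(a_{j+1},s_{j+1})&\text{if }j\geq k.\end{cases}
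\]
\end{proposition}
\begin{proof}
Fix $j\geq0$. Call a particle \textit{deep} if its depth is at least $j$, and call a step deep if the particle chosen in it is deep before it rises. A deep step is followed by another deep step, unless it is a move from depth $j$ to depth $j-1$. So the deep steps split into blocks of consecutive steps, each containing exactly one such move and ending with it. We call these blocks \textit{$j$-excursions}. A $j$-excursion lowers $Z_j$ by $1$ and leaves the active particle at depth $j-1$. It does not move the particles that were not deep.

If $j<k$, the process begins with a $j$-excursion, which we call \textit{initial}. All other $j$-excursions are \textit{ordinary}. When the active particle is not deep, an ordinary excursion starts exactly when some deep particle is marked. This has probability $1-t^{Z_j}$, wherever the deep particles are.

Now forget the positions of the deep particles, and contract each $j$-excursion to a single step. By the preceding remarks, the transition probabilities of the contracted process do not depend on the forgotten positions. Therefore, if we condition on its whole trajectory, each ordinary excursion evolves as the particle system conditioned only on some deep particle being marked in its first step. The contracted trajectory determines $\mu_0',\dots,\mu_j'$. We compute the conditional law of $\mu_{j+1}'$, noting that $Z_{j+1}$ changes only during $j$-excursions.

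First suppose that the active particle has depth exactly $j$ and $Z_{j+1}=r$. With probability $t^r$ none of these $r$ particles is marked, and the $j$-excursion ends. Otherwise a $(j+1)$-excursion takes place, after which the active particle again has depth $j$ and $Z_{j+1}=r-1$. By \eqref{eq:Qrec}, the value of $Z_{j+1}$ at the end of the $j$-excursion has law $Q(r,\cdot)$.

Next consider an ordinary $j$-excursion that starts with $Z_j=c$ and $Z_{j+1}=r$. With conditional probability $(t^r-t^c)/(1-t^c)$, none of the $r$ particles is marked in the first step, and the excursion ends at once. Otherwise it begins with a $(j+1)$-excursion and continues as in the previous paragraph. So the final value of $Z_{j+1}$ has law
\[
\frac{t^r-t^c}{1-t^c}\,I(r,\cdot)+\frac{1-t^r}{1-t^c}\,Q(r-1,\cdot)=\frac{Q-t^cI}{1-t^c}(r,\cdot).
\]

Assume that $\mu_j'=s_j$. If $j\geq k$, the $j$-excursions are all ordinary, with $c=a_j,\dots,s_j+1$. Hence $\mu_{j+1}'$ has conditional law $R_{a_j,s_j}(a_{j+1},\cdot)$. If $j<k$, then $Z_{j+1}=d$ at the first time the active particle has depth $j$. So $Z_{j+1}$ has law $Q(d,\cdot)$ after the initial excursion. The ordinary excursions follow with $c=d,\dots,s_j+1$, and $\mu_{j+1}'$ has conditional law $(QR_{d,s_j})(d,\cdot)=\Pi_d(s_j,\cdot)$. Multiplying over $j$ proves the proposition.
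\end{proof}

\begin{corollary}\label{cor:P}
Let $\lambda,\mu\in\cP_d$ and $k\geq1$.
\begin{enumerate}
\item\label{it:shift} We have $P(\lambda,\lambda+1)=t^d$, and every other $\mu$ with $P(\lambda,\mu)>0$ has $\mu_d=0$.
\item\label{it:mix} If $\mu_1<k$, then $P^k(\lambda,\mu)=\pi_d(\mu)$.
\item\label{it:reset} If $d\geq2$, $\mu_d=0$ and $\mu_1\leq\lambda_d$, then $P(\lambda,\mu)=(1-t^d)\pi_{d-1}(\mu)$.
\item\label{it:bound} With $a_j$ as in \eqref{eq:aj}, we have $P^k(\lambda,\mu)=0$ unless $\mu_j'\leq a_j$ for all $j$. Moreover,
\[
P^k(\lambda,\mu)\ll t^{\sum_{j\geq1}\mu_j'(a_j-\mu_j')}\qquad\text{and}\qquad\pi_d(\mu)\ll t^{\sum_{j\geq1}\mu_j'(d+1-\mu_j')}.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
If no particle is marked in the first step of a round, the round ends at $\lambda+1$. Otherwise a $1$-excursion occurs and $\mu_1'<d$. This gives (1).

For the rest, use Proposition \ref{prop:product} with $s_j=\mu_j'$, noting that $W_j=1$ when $s_j=0$. This gives (2). In (3) we have $k=1$ and $W_0=Q(d,s_1)=(1-t^d)\Pi_{d-1}(d-1,s_1)$. For $1\leq j\leq\mu_1$ we have $a_j=a_{j+1}=d$, so $W_j=\Pi_{d-1}(s_j,s_{j+1})$.

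For (4), every $W_j$ lies in $[0,1]$. By Lemma \ref{lem:R}, $W_j=t^{s_j(a_j-s_j)}$ whenever $(a_j,s_j)=(a_{j+1},s_{j+1})$, and this fails for at most $2d+1$ indices $j$. The bound for $\pi_d$ then follows from (2).
\end{proof}

We call the transition $\lambda\to\lambda+1$ a \textit{shift}.

\section{Upper and lower bounds}\label{sec:dim}
Let $d\geq2$ and $N\geq1$, and put $\Omega_N=\{\lambda\in\cP_d:|\lambda|\geq N\}$.

\subsection{The finite matrix}
\begin{lemma}\label{lem:PF}
We have $t^d<\rho_N<1$. There is a function $h:\Omega_N\to(0,\infty)$, taking finitely many values, such that
\begin{equation}\label{eq:eigen}
\sum_{\mu\in\Omega_N}P(\lambda,\mu)h(\mu)=\rho_Nh(\lambda)\qquad(\lambda\in\Omega_N).
\end{equation}
Uniformly in the starting point $\lambda\in\Omega_N$, the probability of staying in $\Omega_N$ for $k$ rounds is $\asymp_N\rho_N^k$.
\end{lemma}
\begin{proof}
Put $\tau(\lambda)=(\lambda_1',\dots,\lambda_N')$. If $\lambda_N'\geq1$, these columns already add up to at least $N$. If $\lambda_N'=0$, they add up to $|\lambda|$. Hence $\Omega_N=\tau^{-1}(S_N)$. By Proposition \ref{prop:product} with $k=1$,
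\begin{equation}\label{eq:lump}
P\bigl(\lambda,\tau^{-1}(\mathbf{s})\bigr)=M_N(\tau(\lambda),\mathbf{s})\qquad(\lambda\in\Omega_N,\ \mathbf{s}\in S_N).
\end{equation}
So it suffices to find a strictly positive eigenvector of $M_N$ for $\rho_N$ and to compose it with $\tau$.

Let $\mathbf{r}^*=(d,\dots,d)$. Since $M_N(\mathbf{r}^*,\mathbf{r}^*)=t^d$, we have $\rho_N>0$. By the Perron--Frobenius theorem, there is a nonzero vector $h\geq0$ with $M_Nh=\rho_Nh$. By Corollary \ref{cor:P}(\ref{it:reset}), $M_N(\mathbf{r}^*,\mathbf{s})>0$ for every $\mathbf{s}\in S_N$ with $s_1<d$. Shifts preserve $\Omega_N$, and $N$ shifts lead from any state to $\mathbf{r}^*$.

Suppose that $h(\mathbf{r}^*)=0$. Then $h(\mathbf{s})=0$ whenever $s_1<d$. By Corollary \ref{cor:P}(\ref{it:shift}), only shifts then contribute to the eigenvalue equation, so $\rho_N^Nh(\mathbf{r})=t^{dN}h(\mathbf{r}^*)=0$ for every $\mathbf{r}$. This is a contradiction. Thus $\rho_N^Nh(\mathbf{r})\geq t^{dN}h(\mathbf{r}^*)>0$ for every $\mathbf{r}$.

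The eigenvalue equation at $\mathbf{r}^*$ gives $\rho_N>t^d$, because $M_N(\mathbf{r}^*,(1,\dots,1))>0$. Since $P(\lambda,0)=(t)_d$, all row sums of $M_N$ are less than $1$, so $\rho_N<1$. The last claim follows by iterating \eqref{eq:eigen}.
\end{proof}

\subsection{Upper bound}
A \textit{$k$-cylinder} is a closed ball of radius $q^{-n_k(\bth)}$ about some $\bth\in\mathbb{T}$. It consists of the vectors which share the first $n_k(\bth)-1$ digits of $\bth$. By Proposition \ref{prop:coding}, $n_k$ and $\lambda^{(0)},\dots,\lambda^{(k)}$ are constant on it. The $k$-cylinders form a finite partition of $\mathbb{T}$, which is refined as $k$ grows.

Fix a $k_0$-cylinder $C_0$ with $\lambda^{(k_0)}\in\Omega_N$. Such cylinders exist, since $N$ shifts lead into $\Omega_N$. For $k\geq k_0$, call a $k$-cylinder $C\subseteq C_0$ \textit{admissible} if $\lambda^{(i)}\in\Omega_N$ on $C$ for $k_0\leq i\leq k$. Let $X_k$ be the union of the admissible $k$-cylinders, and let $X=\bigcap_kX_k$. By Corollary \ref{cor:char}, $\DI_d(\varepsilon)$ is a countable union of translates of such compact sets $X$.

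\begin{proposition}\label{prop:upper}
We have $\dim_PX\leq\delta_N$, and $q^{(d+1)\delta_N}$ is an algebraic integer.
\end{proposition}
\begin{proof}
By \eqref{eq:nk}, $X_k$ is a disjoint union of balls of radius $q^{-(d+1)k-1}$. By Lemma \ref{lem:PF}, their number is
\[
J_k=q^{d(d+1)k}\mathfrak m(X_k)\asymp_{N,C_0}q^{d(d+1)k}\rho_N^k=q^{(d+1)k\delta_N}.
\]
So the upper box dimension of $X$, and hence its packing dimension, is at most $\delta_N$.

By \eqref{eq:lump}, the series $\sum_kJ_ky^k$ is a rational function. Its coefficients are positive integers, so its radius of convergence $q^{-(d+1)\delta_N}$ is a pole. By Fatou's lemma on rational power series with integer coefficients, the reciprocal of each pole is an algebraic integer.
\end{proof}

\subsection{Lower bound}
For an admissible $k$-cylinder $C$, put $\nu(C)=c\,\rho_N^{-k}h(\lambda^{(k)})\mathfrak m(C)$, where $c$ is chosen so that $\nu(C_0)=1$. By \eqref{eq:eigen} these masses are consistent, so they define a probability measure $\nu$ on $X$. We have $\diam C=q^{-n_k}$, $\mathfrak m(C)=q^{-d(n_k-1)}$ and $\rho_N^{-k}=q^{(d-\delta_N)(d+1)k}$. Thus \eqref{eq:nk} gives
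\begin{equation}\label{eq:mass}
\nu(C)\asymp_{N,C_0}(\diam C)^{\delta_N}\,q^{(d-\delta_N)|\lambda^{(k)}|}.
\end{equation}
Under $\nu$, the sequence $(\lambda^{(k)})_{k\geq k_0}$ is a Markov chain on $\Omega_N$ with kernel $P(\lambda,\mu)h(\mu)/(\rho_Nh(\lambda))$.

\begin{lemma}\label{lem:rec}
For $\nu$-almost every $\bth$, we have $|\lambda^{(k)}|=o(k)$, and for each $l\geq N$ the partition $(l,0,\dots,0)$ occurs infinitely often among the $\lambda^{(k)}$.
\end{lemma}
\begin{proof}
Start from any state, perform $l$ shifts, and then apply Corollary \ref{cor:P}(\ref{it:reset}). Since $h$ takes finitely many values, this shows that the chain is at $(l,0,\dots,0)$ after $l+1$ rounds with probability at least some $p_l>0$, independent of the starting state. This proves the second claim.

The size of the partition grows by at most $d$ in a round. So if $k$ is large and $|\lambda^{(k)}|>N+d\sqrt k$, then the chain avoided $(N,0,\dots,0)$ during the last $\lfloor\sqrt k\rfloor$ rounds. This has probability at most $(1-p_N)^{\lfloor\sqrt k/(N+1)\rfloor}$, and the Borel--Cantelli lemma gives the first claim.
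\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\nu$-almost every $\bth$, Lemma \ref{lem:rec} and \eqref{eq:nk} give $n_k\sim(d+1)k$. By \eqref{eq:mass}, the ball of radius $q^{-n_k}$ about $\bth$ has measure $q^{-(\delta_N+o(1))n_k}$. As $n_{k+1}/n_k\to1$, the local dimension of $\nu$ at $\bth$ is $\delta_N$. The mass distribution principle gives $\dim_HX\geq\delta_N$. Together with Proposition \ref{prop:upper}, this proves (1).

For (2), fix $l\geq N$ and $k_2>k_1\geq k_0$. For each $\bth\in X$, take its $k$-cylinder, where $k$ is the first index in $[k_1,k_2]$ with $|\lambda^{(k)}|\geq l$, or $k=k_2$ if there is none. These cylinders are disjoint, cover $X$, and have diameter at most $q^{-k_1}$. By \eqref{eq:mass},
\[
\sum_C(\diam C)^{\delta_N}\ll_{N,C_0}q^{-(d-\delta_N)l}+\nu\bigl\{|\lambda^{(k)}|<l\text{ for all }k_1\leq k\leq k_2\bigr\}.
\]
The last term tends to $0$ as $k_2\to\infty$ by Lemma \ref{lem:rec}. Since $\delta_N<d$ and $l,k_1$ are arbitrary, $X$ has $\delta_N$-dimensional Hausdorff measure zero.

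For (3), choose $C_0$ with $\lambda^{(k_0)}\in\Omega_{N+1}$. By Lemma \ref{lem:PF}, the $\nu$-probability of staying in $\Omega_{N+1}$ for $k$ rounds is $\asymp_N(\rho_{N+1}/\rho_N)^k$. It tends to $0$ by Lemma \ref{lem:rec}, so $\rho_{N+1}<\rho_N$. The remaining assertion is in Proposition \ref{prop:upper}.
\end{proof}

\section{Eigenvalue calculations}\label{sec:calc}
Throughout this section we write
\begin{equation}\label{eq:w}
z=\rho_N^{-1},\qquad w=t^dz\in(0,1),\qquad\text{so that}\qquad\delta_N=\frac{d^2}{d+1}-\frac{\log_qw}{d+1}.
\end{equation}
Theorem \ref{thm:asym} amounts to $1-w\sim C_2t^{N/2}$ for $d=2$ and $1-w\sim C_dt^N$ for $d\geq3$.

\subsection{The plane}
Let $d=2$ and $l\geq n\geq1$, and start the chain at $(l,0)$. Let $p(j,n)$ be the probability that the second part first returns to $0$ after exactly $j$ rounds, and that the first part is then at least $n$.

\begin{lemma}\label{lem:Phi}
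The number $p(j,n)$ does not depend on $l\geq n$, and for $|y|<1$,
\[
\Phi_n(y):=\sum_{j\geq1}p(j,n)(q^2y)^j=1-\frac{1-y}{1-ty}+\frac{q(q-1)(1-t^2y)(ty)^n}{(1-y)(1-ty)}.
\]
\end{lemma}
\begin{proof}
The first $j-1$ rounds are shifts. They have probability $t^{2(j-1)}$ and lead to $(l+j-1,j-1)$. The next round must produce $\mu_1'=\dots=\mu_n'=1$. We have $Q(2,1)=t(1-t^2)$, $R_{2,1}(2,1)=t$, $R_{2,1}(1,1)=t/(1+t)$ and $R_{1,1}(1,1)=1$. So Proposition \ref{prop:product} gives
\[
p(j,n)=t^{2(j-1)}\times\begin{cases}(1-t)t^{j+1}&\text{if }j<n,\\(1-t^2)t^n&\text{if }j\geq n.\end{cases}
\]
Hence
\[
\Phi_n(y)=(1-t)y\,\frac{1-(ty)^{n-1}}{1-ty}+\frac{(1-t^2)t^{n-2}y^n}{1-y},
\]
which rearranges to the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}, and of Theorem \ref{thm:asym} for $d=2$]
Iterate \eqref{eq:eigen} from $(l,0)$, where $l\geq N$, until the second part returns to $0$. The remainder after $j$ shifts is $O_N(w^j)$, which tends to $0$. So $h(l,0)$ is a combination of the values $h(i,0)$, $i\geq N$, with nonnegative coefficients whose sum is $\Phi_N(w)$. Choosing $l$ to maximize and then to minimize $h(l,0)$ gives $\Phi_N(w)=1$. This is \eqref{eq:plane}.

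The solution is unique, since $(1-w)^2/(w^N(1-t^2w))$ is strictly decreasing on $(0,1)$. Finally, \eqref{eq:plane} gives $1-w\ll t^{N/2}$. Hence $w^N\to1$ and $(1-w)^2\sim q(q-1)(1-t^2)t^N=C_2^2t^N$.
\end{proof}

\subsection{Higher dimensions}
Let $d\geq3$, and assume inductively that Theorem \ref{thm:asym} holds in dimension $d-1$. Put $\pi=\pi_{d-1}$ and $\Omega^\circ=\{\lambda\in\Omega_N:\lambda_d=0\}$. For $\lambda\in\cP_d$, let $\lambda^-=(\lambda_2,\dots,\lambda_d)\in\cP_{d-1}$. For $\lambda\in\Omega^\circ$, let $(\kappa^{(k)})$ be the chain with kernel $P_{d-1}$ started at $\lambda^-$, and define
\[
\sigma(\lambda)=\mathbb{P}\bigl(|\kappa^{(k)}|\geq N-\lambda_1-k\text{ for all }k\geq0\bigr),\qquad\varphi(\lambda)=t^{|\lambda^-|/2+(d-1)(N-\lambda_1)_+}.
\]
For a function $f$ on $\Omega^\circ$, we write $\pi f=\sum_{\mu\in\Omega^\circ}\pi(\mu)f(\mu)$.

\begin{lemma}\label{lem:sigma}
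For $\lambda\in\Omega^\circ$ we have
\[
\sigma(\lambda)\ll t^{(d-3/2)(N-\lambda_1)_+},\qquad t^{|\lambda^-|}\sigma(\lambda)\ll\varphi(\lambda),\qquad\pi(\lambda)\varphi(\lambda)\ll t^{(d-1)\max\{\lambda_1,N\}+|\lambda^-|/2}.
\]
Moreover, $\pi\varphi\ll t^{(d-1)N}$.
\end{lemma}
\begin{proof}
By the inductive hypothesis, we can fix $n$ such that the spectral radius of $M_n$ in dimension $d-1$ is at most $t^{d-3/2}$. The event defining $\sigma$ forces $|\kappa^{(k)}|\geq n$ for $0\leq k\leq N-\lambda_1-n$. So Lemma \ref{lem:PF} gives the first bound. The second follows because $|\lambda^-|\geq(N-\lambda_1)_+$.

Since $s(d-s)\geq d-1$ for $1\leq s\leq d-1$, Corollary \ref{cor:P}(\ref{it:bound}) gives $\pi(\lambda)\ll t^{(d-1)\lambda_1}$, and hence the third bound. To estimate $\pi\varphi$, sum it first over $\lambda_1\geq N-|\lambda^-|$ and then over $\lambda^-$.
\end{proof}

We deduce Theorem \ref{thm:asym} from the next proposition, whose proof occupies \S\ref{subsec:proof}.

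\begin{proposition}\label{prop:key}
As $N\to\infty$, we have $t^N\ll1-w\ll N^{O(1)}t^N$ and
\[
1-w=(A_d+o(1))t^N+\frac{(q^d-1)c_0+o(1)}{1-w}\sum_{\mu\in\Omega^\circ}w^{\mu_1+1}\pi(\mu)t^{|\mu^-|}\sigma(\mu),
\]
where $c_0=\sum_{\kappa\in\cP_{d-1},\,\kappa_{d-1}=0}\pi(\kappa)q^{|\kappa|}<\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:asym} for $d\geq3$]
By Lemma \ref{lem:sigma}, the sum over $\mu$ is $O(t^{(d-1)N})$. If $d\geq4$, it follows that $1-w\sim A_dt^N$.

Let $d=3$. Write $\mu=(N-m,l,0)$, where $l\geq m_+$. If $m\leq0$, then $\sigma(\mu)=1$. If $m\geq1$, we decompose according to the first round $j$ after which the second part of $\kappa^{(j)}$ returns to $0$. The case $j\geq m$ has probability $t^{2m-2}$, and in that case the event defining $\sigma$ holds. By Lemma \ref{lem:Phi} and induction on $m$, the value $\sigma(\mu)=\sigma_m$ depends only on $m$, and
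\[
\sigma_m=t^{2m-2}+\sum_{n=1}^{m-1}p(m-n,n)\sigma_n.
\]
Hence the series $G(v)=\sum_{m\geq1}q^{3m-3}\sigma_mv^m$ satisfies
\[
G(v)=\frac v{1-qv}+\sum_{n\geq1}q^{3n-3}\sigma_nv^n\Phi_n(qv)=\frac v{1-qv}+\Bigl(1-\frac{1-qv}{1-v}\Bigr)G(v)+\frac{(q-1)(q-v)}{(1-qv)(1-v)}G(v^2).
\]
This is \eqref{eq:F}, so $G=F$. By Lemma \ref{lem:sigma}, $\sigma_m\ll t^{3m/2}$, so the radius of convergence of $F$ is at least $t^{3/2}$.

Formula \eqref{eq:R} gives $\pi(0,0)=(1-t)(1-t^2)$, and $\pi(\mu)=(1-t^2)^2t^{2\mu_1-1}$ when $\mu_1>\mu_2$. Thus $c_0=2(1-t^2)$. Lemma \ref{lem:sigma} allows us to use dominated convergence in $(m,l)$, and we obtain
\begin{align*}
q^{2N}\sum_{\mu\in\Omega^\circ}w^{\mu_1+1}\pi(\mu)t^{|\mu^-|}\sigma(\mu)&\longrightarrow\frac{q(1-t^2)^2}{1-t}\Bigl(\sum_{m\leq0}q^{2m}+\sum_{m\geq1}q^m\sigma_m\Bigr)\\
&=(q+1)\bigl(1+(q^3-q)F(t^2)\bigr).
\end{align*}
So $u_N=(1-w)q^N$ satisfies $u_N\gg1$ and $u_N=A_3+B/u_N+o(1)$. Therefore $u_N$ tends to the positive root $C_3$ of $u^2=A_3u+B$.

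It remains to prove that $C_3$ is transcendental. By \eqref{eq:F}, $F$ extends meromorphically to the unit disc. It has a pole at $v=t$, where the right-hand side of \eqref{eq:F} is positive. By \eqref{eq:F} again, it has a pole at $t^{1/2^j}$ for every $j\geq0$. Having infinitely many poles, $F$ is not an algebraic function. The polynomial $(1-qv)^2(q-v)$ does not vanish at $t^2,t^4,t^8,\dots$, so $F(t^2)$ is transcendental by Theorem \ref{thm:mahler}. Hence $B=C_3^2-A_3C_3$ is transcendental, and so is $C_3$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}\label{subsec:proof}
We will group together the rounds in which a deepest particle stays unmarked. This is analogous to the device of \cite{C11,CC16} of passing over the best approximations that lie in one rational hyperplane. We first need a moment estimate.

\begin{lemma}\label{lem:moment}
Let $\eta\in\{0,\frac12\}$. Then $c_\eta=\sum_{\kappa_{d-1}=0}\pi(\kappa)q^{(1+\eta)|\kappa|}$ is finite, and for $\alpha\in\cP_{d-1}$ and $k\geq0$,
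\[
\sum_{\kappa\in\cP_{d-1},\ \kappa_{d-1}=0}P_{d-1}^k(\alpha,\kappa)q^{(1+\eta)|\kappa|}=c_\eta+O\bigl(t^{k/3}q^{(1+\eta)|\alpha|}\bigr).
\]
\end{lemma}
\begin{proof}
The columns $s_j$ of $\kappa$ are at most $d-2$, so $s_j(d-s_j)\geq2s_j$. By Corollary \ref{cor:P}(\ref{it:bound}), $\pi(\kappa)\ll t^{2|\kappa|}$. The number of elements of $\cP_{d-1}$ of a given size grows polynomially. So $c_\eta$ is finite, and its terms with $\kappa_1\geq k$ add up to $O(t^{k/3})$.

The case $k=0$ is now clear. For $k\geq1$, the terms with $\kappa_1<k$ agree with those of $c_\eta$ by Corollary \ref{cor:P}(\ref{it:mix}). If $\kappa_1\geq k$, split $\kappa$ into its first $k$ columns, of total size $n\geq k$, and the remaining partition $\beta$. By Corollary \ref{cor:P}(\ref{it:bound}), the corresponding term vanishes unless $\beta_i\leq\alpha_i$ for all $i$, and it is $O(t^{n/2}q^{(1+\eta)|\beta|})$. Summing over both pieces gives the error term.
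\end{proof}

\subsubsection*{Step 1: splitting the eigenvalue equation}
Designate one deepest inactive particle at the start of a round. Write the restriction of $P$ to $\Omega_N\times\Omega_N$ as $U+V$, where $U$ accounts for the rounds in which this particle is never marked. In such a round it remains a deepest particle, so we keep it designated. The other $d$ particles perform the system in dimension $d-1$. By \eqref{eq:nk}, a round from $\lambda$ to $(\lambda_1+1,\kappa)$ has $d+|\lambda^-|-|\kappa|$ steps. Hence, whenever both states lie in $\Omega_N$,
\begin{equation}\label{eq:U}
zU\bigl(\lambda,(\lambda_1+1,\kappa)\bigr)=w\,q^{|\kappa|-|\lambda^-|}P_{d-1}(\lambda^-,\kappa).
\end{equation}

For $\lambda,\mu\in\Omega^\circ$ and $\eta\in\{0,\frac12\}$, put
\[
\Gamma(\lambda,\mu)=\sum_{k\geq0}z^kU^k(\lambda,\mu),\qquad\gamma_{k,\eta}(\lambda)=\sum_{\mu\in\Omega^\circ}z^kU^k(\lambda,\mu)q^{\eta|\mu^-|}.
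\]
By \eqref{eq:U} and Lemma \ref{lem:moment},
\begin{equation}\label{eq:gam1}
\gamma_{k,\eta}(\lambda)\ll w^k\bigl(t^{|\lambda^-|}+t^{k/3}q^{\eta|\lambda^-|}\bigr).
\end{equation}
A path of $U$ stays in $\Omega_N$ exactly on the event defining $\sigma(\lambda)$, and this event is decided by round $N$. Applying Lemma \ref{lem:moment} from round $N$ on, with $|\kappa^{(N)}|\leq|\lambda^-|+dN$, we get
\begin{equation}\label{eq:gam2}
\gamma_{k,\eta}(\lambda)=c_\eta w^kt^{|\lambda^-|}\sigma(\lambda)+O\bigl(t^{(k-N)/3}q^{2dN}q^{\eta|\lambda^-|}\bigr)\qquad(k\geq N).
\end{equation}

By Corollary \ref{cor:P}(\ref{it:shift}), every path of $U$ starting in $\Omega^\circ$ is, in a unique way, a path ending in $\Omega^\circ$ followed by $m\geq0$ shifts. Each shift has weight $w$ in $zU$. So $(zU)^k1\ll(k+1)w^k\to0$ on $\Omega^\circ$ by \eqref{eq:gam1}. Iterating $h=zUh+zVh$ therefore gives
\[
h(\lambda)=\sum_{\alpha\in\Omega^\circ}\Gamma(\lambda,\alpha)\sum_{\mu\in\Omega^\circ}\sum_{m\geq0}zw^mV(\alpha+m,\mu)h(\mu)\qquad(\lambda\in\Omega^\circ).
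\]
For $m\geq\mu_1$ we have $U(\alpha+m,\mu)=0$, so $V(\alpha+m,\mu)=(1-t^d)\pi(\mu)$ by Corollary \ref{cor:P}(\ref{it:reset}). Normalize $h$ so that these terms of the inner double sum add up to $1$, that is,
\begin{equation}\label{eq:norm}
1-w=(q^d-1)\sum_{\mu\in\Omega^\circ}w^{\mu_1+1}\pi(\mu)h(\mu).
\end{equation}
Then on $\Omega^\circ$ we have
\begin{equation}\label{eq:h}
h=\Gamma(1+Eh),\qquad\text{where}\quad E(\alpha,\mu)=\sum_{0\leq m<\mu_1}zw^mV(\alpha+m,\mu).
\end{equation}

In particular $h\geq1$. The terms with $|\mu|=N$ in \eqref{eq:norm} and Lemma \ref{lem:tail} give $1-w\gg w^{N+1}t^N$. If $1-w\leq t^N$, then $w^{N+1}\gg1$. So in all cases
\begin{equation}\label{eq:low}
1-w\gg t^N.
\end{equation}

\subsubsection*{Step 2: the term $Eh$ is negligible}
In this step $Y\preceq Y'$ means $Y\ll N^{O(1)}Y'$. Put
\[
\xi=\frac1{4d},\qquad f(\lambda)=q^{|\lambda^-|/2},\qquad g=1+t^{(1/2-\xi)N}f,\qquad K=(6d+4)N.
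\]
Use \eqref{eq:gam1} for $k<K$ and \eqref{eq:gam2} for $k\geq K$. By Lemma \ref{lem:sigma} and \eqref{eq:low},
\begin{equation}\label{eq:Gg}
\Gamma g\preceq g+q^N\varphi.
\end{equation}

Suppose that $V(\alpha+m,\mu)>0$, and put $a_j=(\alpha+m+1)_j'$ and $s_j=\mu_j'$. Since a deepest particle is marked, a $j$-excursion occurs for every $j\geq1$ with $a_j>0$. So $s_j\leq a_j-1$ for these $j$. In particular $\mu_1\leq\alpha_2+m+1$, so that $a_j=d$ for $1\leq j\leq\mu_1-\alpha_2$. Since $z<q^d$, Corollary \ref{cor:P}(\ref{it:bound}) gives
\begin{equation}\label{eq:E}
E(\alpha,\mu)\ll\mu_1\,t^{|\mu|+\sum_{1\leq j\leq\mu_1-\alpha_2}s_j(d-1-s_j)}.
\end{equation}
As $d\geq3$, we have $s(d-1-s)+\frac{s-1}2\geq\frac12$ for $1\leq s\leq d-1$. Since $|\mu^-|=\sum_{j=1}^{\mu_1}(s_j-1)$, it follows that
\[
E(\alpha,\mu)\varphi(\mu)\ll\mu_1t^{|\mu|+(\mu_1-\alpha_2)_+/2+(d-1)(N-\mu_1)_+}\leq\mu_1t^{|\mu|+(N-\alpha_2)/2}.
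\]
Summing over $\mu$ and using $\alpha_2\leq|\alpha^-|$, we obtain $E\varphi\preceq t^{3N/2}f\leq t^{(1+\xi)N}g$.

Next, $\mu_1\geq|\mu|/d$ gives $t^{|\mu|}f(\mu)\leq t^{(1/2+2\xi)|\mu|}$. Hence $\sum_{\mu\in\Omega^\circ}\mu_1t^{|\mu|}g(\mu)\preceq t^N$. By \eqref{eq:E} and the bound $\pi(\mu)\ll t^{|\mu|}$, we get $Eg\preceq t^N$ and $\pi g\preceq t^N$. Also $\pi\varphi\ll t^{2N}$ by Lemma \ref{lem:sigma}. Inserting these four estimates into \eqref{eq:Gg} yields
\[
E\Gamma g\preceq t^{\xi N}g\qquad\text{and}\qquad\pi\Gamma g\preceq t^N.
\]

Let $H=\sup_{\Omega^\circ}Eh/g$, which is finite because $h$ and $E1$ are bounded. By \eqref{eq:h} we have $h\leq(1+H)\Gamma g$. Thus $H\preceq(1+H)t^{\xi N}$, and so $H\preceq t^{\xi N}$ for large $N$. Consequently
\begin{equation}\label{eq:approx}
\pi h\preceq t^N\qquad\text{and}\qquad\pi|h-\Gamma1|\leq H\,\pi\Gamma g=o(t^N).
\end{equation}
By \eqref{eq:norm}, $1-w\preceq t^N$. In particular $w^K\to1$.

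\subsubsection*{Step 3: the main term}
By \eqref{eq:gam2},
\begin{equation}\label{eq:G1}
\Gamma1(\mu)=\gamma(\mu)+\frac{c_0w^K}{1-w}\,t^{|\mu^-|}\sigma(\mu)+O(t^N),\qquad\text{where}\quad\gamma=\sum_{k<K}\gamma_{k,0}\ll N.
\end{equation}
Call $\mu\in\Omega^\circ$ \textit{typical} if $\mu_{d-1}\geq\sqrt N$ and $\mu_1\leq2N$. Corollary \ref{cor:P}(\ref{it:bound}) gives $\pi(\mu)\ll t^{2|\mu|-(d-1)\mu_{d-1}}$ as well as $\pi(\mu)\ll t^{|\mu|}$. So the other elements of $\Omega^\circ$ have total mass $O(t^{3N/2})$.

Let $\mu$ be typical and fix $k\geq1$. At the start, $d-1$ particles lie far below the remaining two. If one of these $d-1$ particles is marked during the $k$ rounds, then the rounds contain at least $\mu_{d-1}$ steps, because the height of the active particle grows by at most $1$ per step. The designated particle stays unmarked for that many steps with probability $t^{\mu_{d-1}}$. Such paths therefore contribute at most $z^kt^{\sqrt N}=o(1)$ to $\gamma_{k,0}(\mu)$.

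On the other paths, the two top particles perform the system in dimension $1$, and the partition stays in $\Omega_N$. The path ends in $\Omega^\circ$ exactly when the one-dimensional chain is at $0$ after $k$ rounds. This has probability $\pi_1(0)=1-t$, and it takes $2k$ steps by \eqref{eq:nk}. These paths contribute
\[
z^kt^{2k(d-1)}(1-t)=(1-t)w^kt^{(d-2)k}.
\]

By \eqref{eq:gam1}, for any $k_1$ the terms of $\gamma(\mu)$ with $k_1\leq k<K$ add up to $O(Nt^{\sqrt N}+t^{k_1/3})$. Hence, uniformly over typical $\mu$,
\[
\gamma(\mu)\longrightarrow1+(1-t)\sum_{k\geq1}t^{(d-2)k}=\frac{1-t^{d-1}}{1-t^{d-2}}\qquad(N\to\infty).
\]
By Lemma \ref{lem:tail} in dimension $d-1$,
\[
(q^d-1)\sum_{\mu\in\Omega^\circ}w^{\mu_1+1}\pi(\mu)\gamma(\mu)\sim(q^d-1)\,\frac{1-t^{d-1}}{1-t^{d-2}}\cdot\frac{1-t^{d-1}}{1-t}\,t^N=A_dt^N.
\]
Substituting \eqref{eq:approx} and \eqref{eq:G1} into \eqref{eq:norm} completes the proof of Proposition \ref{prop:key}.\qed

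\end{document}
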